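\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\amax}{a_{\max}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Eigenvalue pinching and Sasaki-Einstein metrics on exotic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every homotopy sphere of odd dimension $m\geq 5$ bounding a parallelizable manifold carries Sasaki-Einstein metrics whose first $m-3$ eigenvalues are arbitrarily close to the Lichnerowicz bound, and we find the optimal gap for the next eigenvalue. Under a lower Ricci bound alone, we show that even $m-1$ almost minimal eigenvalues do not force a manifold of dimension $m\geq 4$ to be a sphere. This settles a problem of Aubry, both as he stated it and for Sasaki-Einstein manifolds.
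\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $m$ with $\Ric\geq (m-1)g$. Let $0<\lambda_1\leq\lambda_2\leq\cdots$ be the nonzero eigenvalues of its Laplacian, counted with multiplicity. By the theorems of Lichnerowicz and Obata \cite{Oba62}, we have $\lambda_1\geq m$, with equality only for the round sphere. If $m=2n-1$, we say that $(M,g)$ is Sasaki-Einstein when the cone $C(M):=(M\times\bR_{>0},\,dr^2+r^2g)$ is K\"ahler and Ricci-flat. In this case $\Ric=(m-1)g$.

The stability of Obata's theorem has a long history. Croke \cite{Cro82} showed that if $\lambda_1$ is close to $m$, then the diameter is close to $\pi$. The examples of Anderson \cite{And90} and Otsu \cite{Ots91} show that $M$ need not be a sphere in this situation. Building on \cite{Col96,CC97}, Petersen \cite{Pet99} proved that $M$ is diffeomorphic to $S^m$ if $\lambda_{m+1}$ is close to $m$, and Aubry \cite{Aub05} completed this proof and replaced $\lambda_{m+1}$ by $\lambda_m$. See \cite{Ber07,Hon09,HM21,RR23} for later developments. In the remark following his main theorem, Aubry posed the following problem.

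\begin{quote}
Find the least integer $k(m)$ such that, for some $\varepsilon>0$, the conditions $\Ric\geq(m-1)g$ and $\lambda_{k(m)}\leq m+\varepsilon$ imply that $M$ is diffeomorphic to $S^m$.
\end{quote}

The bounds recorded there are $2\leq k(m)\leq m$. The same question can be asked for Einstein manifolds, or for manifolds already known to be homeomorphic to $S^m$. In dimensions $5$ to $9$, B\"ohm \cite{Boh98} constructed Einstein metrics converging to the suspension of a product of two spheres, and along these sequences one eigenvalue tends to $m$.

Our main result shows that Einstein metrics can have many more almost minimal eigenvalues, in every odd dimension and on exotic spheres. Let $bP_{m+1}$ be the group of homotopy $m$-spheres bounding parallelizable manifolds \cite{KM63}.

\begin{thm}\label{thm:main}
Let $m\geq 5$ be odd and let $\varepsilon>0$. Then every $\Sigma\in bP_{m+1}$ admits a non-round Sasaki-Einstein metric with
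\[
\lambda_{m-3}<m+\varepsilon .
\]
The same inequality holds on Sasaki-Einstein $m$-manifolds with arbitrarily large middle Betti numbers.
\end{thm}

The number $m-3$ cannot be increased, and the best bound for the next eigenvalue is explicit.

\begin{thm}\label{thm:gap}
Let $M$ be a closed connected Sasaki-Einstein manifold of dimension $m\geq 5$ which is not isometric to the round sphere. Then
\[
\lambda_{m-2}\ \geq\ \Lambda_m:=m+1+\Big(\frac{m+1}{m-1}\Big)^2 .
\]
For every $\Sigma\in bP_{m+1}$, both $\lambda_{m-2}$ and $\lambda_{m-1}$ have infimum $\Lambda_m$ over the non-round Sasaki-Einstein metrics on $\Sigma$.
\end{thm}

If we keep only the lower bound on the Ricci curvature, then two more eigenvalues can approach $m$.

\begin{thm}\label{thm:ricci}
Let $m\geq 4$ and $\varepsilon>0$. Then $S^2\times S^{m-2}$ admits a metric with $\Ric\geq(m-1)g$ and $\lambda_{m-1}<m+\varepsilon$.
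\end{thm}

Together with the theorems of Aubry and Croke, these results give the following.

\begin{cor}\label{cor:aubry}
We have $k(m)=m$ for all $m\geq4$. For odd $m\geq5$, the answer to Aubry's problem among Sasaki-Einstein manifolds is $m-2$. For such $m$ the answer is at least $m-2$ among Einstein manifolds, and also among homotopy spheres whenever $bP_{m+1}\neq0$.
\end{cor}

\begin{cor}\label{cor:diam}
For odd $m\geq5$, every $\Sigma\in bP_{m+1}$ admits non-round Einstein metrics with $\Ric=(m-1)g$ and diameter arbitrarily close to $\pi$.
\end{cor}

We do not determine the exact answer for general Einstein manifolds, nor for homotopy spheres.

\medskip

We now describe the method, which comes from the work of Liu, Sano and Tasin \cite{LST} on the links introduced into Sasaki-Einstein geometry in \cite{BGK05}. For $n\geq3$ and $\bfa=(a_0,\dots,a_n)\in\bZ_{>1}^{n+1}$, let $L(\bfa)$ be the link of the Brieskorn-Pham singularity
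\[
Y(\bfa):=(z_0^{a_0}+\cdots+z_n^{a_n}=0)\subset\bC^{n+1},
\]
and put
\[
I(\bfa):=\sum_{i=0}^n\frac1{a_i}-1,\qquad \amax:=\max_i a_i .
\]
Gauntlett, Martelli, Sparks and Yau \cite{GMSY07} observed that the coordinates $z_i$ give eigenfunctions of a Sasaki-Einstein metric on $L(\bfa)$. The bound $\lambda_1\geq m$ then becomes the obstruction $\amax I(\bfa)\leq n$. By passing to a Galois quotient and applying Fujita's criterion for hyperplane arrangements \cite{Fuj21}, Liu, Sano and Tasin proved that the metric exists whenever $0<\amax I(\bfa)<n$.

We read their theorem as a statement about the spectrum. Since the obstruction is exact, Einstein metrics exist right up to the Lichnerowicz bound. The exponents
\[
(2,\,2,\,b,\,p,\dots,p),\qquad b \text{ slightly larger than } p/2,
\]
bring $n-2$ coordinates close to the bound at once, and these give $2(n-2)=m-3$ real eigenfunctions. On $S^5$, such metrics already occur among those of Collins and Sz\'ekelyhidi \cite{CS19}.

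It remains to prescribe the smooth structure, and for this we follow a second idea of \cite{LST}. We place Brieskorn's classical examples, which are not K-stable in general, at the start of a family along which the signature is a polynomial. The family used in \cite{LST} stays away from the Lichnerowicz bound, so we need a different family and a new lattice point count. This is done in Section~\ref{s:sequences}, after the preliminaries of Section~\ref{s:cones}.

In Section~\ref{s:gap} we prove Theorem~\ref{thm:gap} by applying the Bochner formula to a Wronskian. In Section~\ref{s:ricci} we prove Theorem~\ref{thm:ricci} by a direct construction which does not use Sasakian geometry.

\section{Sasaki-Einstein cones}\label{s:cones}

\subsection{Eigenvalues and holomorphic functions}\label{ss:spectrum}
Let $M$ be a closed connected Sasaki-Einstein manifold of dimension $m=2n-1\geq5$. The flow of $r\partial_r$ on $C(M)$ is holomorphic. A tensor $T$ on $C(M)$ has \emph{weight} $w\in\bR$ if $\mathcal L_{r\partial_r}T=wT$. For a function $h$ on $M$ we have
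\begin{equation}\label{eq:lap}
\Delta(r^wh)=r^{w-2}\big(\Delta_Mh+w(w+m-1)h\big).
\end{equation}
So, for $w>0$, the harmonic functions of weight $w$ correspond to the eigenfunctions on $M$ with eigenvalue $w(w+m-1)$. Weight $1$ gives the eigenvalue $m$, and weight $\frac n{n-1}$ gives $\Lambda_m$. We shall use the following result.

\begin{thm}[{\cite[Corollary 3.6]{CH13}, \cite[Theorem 2.14]{HS17}}]\label{thm:CH}
Every harmonic function on $C(M)$ of weight $w$ with $0<w<2$ is pluriharmonic.
\end{thm}

\begin{lem}\label{lem:count}
For $w>0$, let $R_w$ be the space of holomorphic functions of weight $w$ on $C(M)$. Then $f\mapsto\mathrm{Re}\,f|_M$ embeds $R_w$ into the real eigenspace of eigenvalue $w(w+m-1)$. It is an isomorphism if $w<2$.
\end{lem}

\begin{proof}
Holomorphic functions are harmonic. If $\mathrm{Re}\,f$ vanishes on $M$, then it vanishes on $C(M)$, so $f$ is constant and hence zero.

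Let $u$ be a real harmonic function of weight $w<2$. By Theorem~\ref{thm:CH}, the form $\partial u$ is closed and holomorphic. Then $f:=\frac2w\,\partial u(r\partial_r)$ lies in $R_w$ and has real part $u$.
\end{proof}

The next lemma is a form of Bochner's vanishing theorem.

\begin{lem}\label{lem:bochner}
Let $j\geq0$ and let $T\neq0$ be a holomorphic section of $(\Omega^1_{C(M)})^{\otimes j}$ of weight $w$. Then $w\geq j$.
\end{lem}

\begin{proof}
Since $\nabla(r\partial_r)=\mathrm{id}$, we have $\nabla_{r\partial_r}T=(w-j)T$. Hence $|T|^2=r^sh$, where $s=2(w-j)$ and $h\geq0$ is a function on $M$. As $T$ is holomorphic, we also have $\nabla_{Jr\partial_r}T=\sqrt{-1}\,(w-j)T$. The cone is Ricci-flat, so the Bochner formula gives
\[
\Delta|T|^2=2|\nabla T|^2\geq 4(w-j)^2r^{-2}|T|^2=s^2r^{s-2}h .
\]
Using \eqref{eq:lap} and integrating over $M$, we get $s(s+m-1)\geq s^2$. Thus $s\geq0$.
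\end{proof}

If $M$ is simply connected, then the flat canonical bundle of $C(M)$ has a nonzero parallel section $\Omega$. It is a holomorphic $n$-form of weight $n$.

\subsection{Topology of the links}
We collect the facts that we need from \cite{Bri66,Mil68,KM63}; see also \cite[Section 2]{LST}. Let $B(\bfa)$ be the set of $x\in\bZ^{n+1}$ with $0<x_i<a_i$ for all $i$, and let $\sigma(x):=\sum_ix_i/a_i$.

\begin{thm}\label{thm:top}
Let $n\geq3$. The manifold $L(\bfa)$ is simply connected and bounds a parallelizable manifold. Moreover, the following hold.
\begin{enumerate}
\item[(i)] The Betti number $b_{n-1}(L(\bfa))$ is the number of $x\in B(\bfa)$ with $\sigma(x)\in\bZ$.
\item[(ii)] Let $n$ be odd. The only elements of $bP_{2n}$ are the standard sphere and the Kervaire sphere, which may coincide. Suppose that $\gcd(a_i,a_j)=2$ for $0\leq i<j\leq n-1$ and that $a_n$ is coprime to the other exponents. Then $L(\bfa)$ is the standard sphere if $a_n\equiv\pm1\bmod 8$, and the Kervaire sphere if $a_n\equiv\pm3\bmod8$.
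\item[(iii)] Let $n$ be even. Suppose that two of the exponents are each coprime to all the others. Then $L(\bfa)$ is a homotopy sphere, and its class in the finite cyclic group $bP_{2n}$ is $\tau(\bfa)/8$ times a fixed generator, where
\[
\tau(\bfa)=\sum_{x\in B(\bfa)}(-1)^{\fl{\sigma(x)}} .
\]
For $\kappa\geq1$ we have $\tau(2,\dots,2,3,6\kappa-1)=(-1)^{n/2}\,8\kappa$.
\end{enumerate}
\end{thm}

\subsection{K-stability and the weights of the coordinates}
The existence statement below combines the K-stability criterion of Liu, Sano and Tasin with \cite[Theorem 1.1]{CS19}.

\begin{thm}[{\cite[Theorems 1.4 and 2.6]{LST}}]\label{thm:LST}
If $0<\amax I(\bfa)<n$, then $Y(\bfa)\setminus\{0\}$ is the cone over a Sasaki-Einstein metric on $L(\bfa)$. For this metric each $z_i$ has weight $c/a_i$, where $c>0$ does not depend on $i$.
\end{thm}

\begin{lem}\label{lem:weights}
In Theorem~\ref{thm:LST} we have $c=n/I(\bfa)$. Consequently:
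\begin{enumerate}
\item[(i)] if $j$ of the exponents satisfy $n/(a_iI(\bfa))\leq w$, then $\lambda_{2j}\leq w(w+m-1)$;
\item[(ii)] if $\amax I(\bfa)>n/2$, then the metric is not round.
\end{enumerate}
\end{lem}

\begin{proof}
The value of $c$ is the normalization of \cite{GMSY07}, and we recall the argument. The residue $\Omega_0$ of $dz_0\wedge\cdots\wedge dz_n/\sum_i z_i^{a_i}$ is a nowhere vanishing holomorphic $n$-form on $Y(\bfa)\setminus\{0\}$ of weight $cI(\bfa)$. Lemma~\ref{lem:bochner}, applied to the functions $\Omega_0/\Omega$ and $\Omega/\Omega_0$, gives $cI(\bfa)=n$.

The coordinates are linearly independent on $Y(\bfa)$, so (i) follows from Lemma~\ref{lem:count}. In (ii), a coordinate with exponent $\amax$ has weight strictly between $1$ and $2$. This gives an eigenvalue strictly between $m$ and $2(m+1)$, and the round sphere has none.
\end{proof}

\section{K-polystable cones near the Lichnerowicz bound}\label{s:sequences}

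The goal of this section is the following statement. The case $\nu=2$ gives Theorem~\ref{thm:main}, and the case $\nu=1$ gives the sharpness in Theorem~\ref{thm:gap}.

\begin{prop}\label{prop:exponents}
Let $n\geq3$, $\Sigma\in bP_{2n}$, $\nu\in\{1,2\}$ and $\varepsilon>0$. Then there is $\bfa$ such that $L(\bfa)$ is diffeomorphic to $\Sigma$,
\[
\amax I(\bfa)<n,\qquad \big|\amax I(\bfa)-(n-2+\nu)\big|<\varepsilon,
\]
and at least $n-\nu$ of the exponents exceed $(1-\varepsilon)\amax$.
\end{prop}

\subsection{Dimension $1$ modulo $4$}\label{ss:odd}
Here $n$ is odd. Fix $0<\eta<\min\{\varepsilon,1\}/(n+1)$. By Dirichlet's theorem there are arbitrarily large primes $q$ in the class modulo $8$ that Theorem~\ref{thm:top}(ii) assigns to $\Sigma$. For such a large $q$, the prime number theorem provides distinct odd primes $p_2,\dots,p_{n-1}$ with
\[
1<\frac q{2p_i}<1+\eta\qquad(3\leq i\leq n-1)
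\]
and
\[
1<\frac q{2p_2}<1+\eta\ \text{ if }\nu=1,\qquad
2-n\eta<\frac q{2p_2}<2-(n-1)\eta\ \text{ if }\nu=2 .
\]
Let $\bfa:=(2,2,2p_2,\dots,2p_{n-1},q)$. Then $L(\bfa)$ is diffeomorphic to $\Sigma$, we have $\amax=q$, and
\[
qI(\bfa)=1+\sum_{i=2}^{n-1}\frac q{2p_i}.
\]
This number lies in $(n-1,\,n-1+(n-2)\eta)$ if $\nu=1$, and in $(n-n\eta,\,n)$ if $\nu=2$. The last $n-\nu$ exponents exceed $(1-\eta)q$. This proves Proposition~\ref{prop:exponents} for odd $n$.

\subsection{Dimension $3$ modulo $4$}\label{ss:even}
Here $n\geq4$ is even, and we put $e:=n-3$. By Theorem~\ref{thm:top}(iii), we can choose $\kappa\geq n$ such that $L(2,\dots,2,3,6\kappa-1)$ represents $\Sigma$. Let
\[
\beta:=6\kappa-1,\qquad \ell:=\nu\beta-2,\qquad D:=\ell(\ell-1).
\]
For $t\in\bZ_{\geq0}$, we define
\begin{equation}\label{eq:family}
b:=\beta+Dt,\qquad p:=\nu b-\ell=2+\nu Dt,\qquad q:=p+1,
\end{equation}
and
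\[
\bfa(t):=(2,2,\underbrace{p,\dots,p}_{e},q,b).
\]
Thus $\bfa(0)=(2,\dots,2,3,6\kappa-1)$. For $\nu=1$ this is the family of \cite[Section 3.2.2]{LST}.

Modulo $\beta$ we have $\ell\equiv-2$ and $\ell-1\equiv-3$. Since $\beta$ is coprime to $6$, we get $\gcd(b,D)=\gcd(\beta,D)=1$. Modulo $b$ we have $p\equiv-\ell$ and $q\equiv-(\ell-1)$. Hence
\begin{equation}\label{eq:coprime}
\gcd(b,\,pqD)=1 .
\end{equation}
As $D$ is even, $p$ is even and $b$, $q$ are odd. So each of $b$ and $q$ is coprime to all the other exponents, and Theorem~\ref{thm:top}(iii) applies to $\bfa(t)$ for every $t$.

\begin{prop}\label{prop:poly}
There is a polynomial $P\in\bQ[t]$ such that $\tau(\bfa(t))=P(t)$ for all integers $t\geq0$.
\end{prop}

It is essential that the value $t=0$ is included. For $\nu=1$, the proposition follows from \cite[Proposition 3.2]{LST}. Our proof treats both cases together. We first finish the proof of the main theorem.

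\begin{proof}[Proof of Proposition~\ref{prop:exponents} for even $n$]
Let $N$ be a common denominator of the coefficients of $P$. If $t$ is divisible by $8N|bP_{2n}|$, then $P(t)\equiv P(0)\bmod 8|bP_{2n}|$, so $L(\bfa(t))$ represents $\Sigma$. We let $t\to\infty$ through these values. Note that
\[
I(\bfa(t))=\frac ep+\frac1q+\frac1b .
\]

If $\nu=1$, then $\amax=b$ and the ratios $p/b$, $q/b$ tend to $1$. Thus $\amax I(\bfa(t))\to n-1$, and the last $n-1$ exponents are asymptotic to $\amax$.

If $\nu=2$, then for large $t$ we have $b<p$ and $\amax=q$. From $q=2b-(\ell-1)$ we obtain
\[
qI(\bfa(t))=n+\frac ep-\frac{\ell-1}b .
\]
This tends to $n$, and it is less than $n$ because $\ell-1\geq e$ and $b<p$. The $e+1=n-2$ exponents equal to $p$ or $q$ are asymptotic to $\amax$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $m=2n-1$ and apply Proposition~\ref{prop:exponents} with $\nu=2$ and small $\varepsilon$. By Theorem~\ref{thm:LST} and Lemma~\ref{lem:weights}, we obtain a non-round Sasaki-Einstein metric on $\Sigma$ for which $n-2$ coordinates have weight at most
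\[
w=\frac n{(1-\varepsilon)(n-\varepsilon)} .
\]
Thus $\lambda_{m-3}\leq w(w+m-1)$, and the right hand side tends to $m$ as $\varepsilon\to0$.

For the second statement, let $j\geq2$ and take $\bfa=(2,2,b,p,\dots,p)$ with $b=j(j+1)$ and $p=j(2j+1)$. Then
\[
\amax I(\bfa)=n-\frac1{j+1},
\]
so the metric exists and $\lambda_{m-3}\to m$ as $j\to\infty$. Let $1\leq i\leq j-1$ and put $x_2=i(j+1)$. The nonzero class $-i(2j+1)$ modulo $p$ is a sum of $n-2$ nonzero classes $x_3,\dots,x_n$. This gives $x\in B(\bfa)$ with $\sigma(x)\in\bZ$. Hence $b_{n-1}(L(\bfa))\geq j-1$ by Theorem~\ref{thm:top}(i).
\end{proof}

We now turn to Proposition~\ref{prop:poly}. For $\delta=(\delta_0,\dots,\delta_e)\in\{0,1\}^{e+1}$ and $\rho\in\bR$, let $N_\delta(\rho)$ be the number of $(x,x_1,\dots,x_e)\in\bZ^{e+1}$ such that
\[
x\geq\delta_0,\qquad x_i\geq\delta_i\ \ (1\leq i\leq e),\qquad
\frac{x_1+\cdots+x_e}p+\frac xq\leq\rho .
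\]
Consider the polynomial
\[
G(J):=\binom{J+e-(\delta_1+\cdots+\delta_e)}e
\]
in the variable $J$. For every integer $J\geq0$, it counts the $(x_1,\dots,x_e)$ with $x_i\geq\delta_i$ and $\sum_i x_i\leq J$. The next lemma uses that $p$ and $q$ are consecutive.

\begin{lem}\label{lem:simplex}
Let $\rho>0$ with $q\rho\notin\bZ$. Put $u:=\fl{p\rho}$, $v:=\fl{q\rho}$ and $s_j:=\lceil q(j-p\rho)\rceil$. Then
\begin{equation}\label{eq:simplex}
N_\delta(\rho)=\sum_{x=\delta_0}^vG(u-x)+\sum_{j=u+1}^v\big(G(j-s_j)-G(j-v-1)\big).
\end{equation}
\end{lem}

\begin{proof}
We have $\delta_0\leq x\leq v$, and for each such $x$ the condition on the $x_i$ is
\[
\sum_i x_i\leq\fl{p\rho-px/q}=h(x)-x,\qquad\text{where } h(x):=\fl{p\rho+x/q}.
\]
Here $h(x)-x\geq0$, so
\[
N_\delta(\rho)=\sum_{x=\delta_0}^vG(h(x)-x).
\]
Since $0\leq x/q\leq\rho$ and $p\rho+\rho=q\rho$, we have $u\leq h(x)\leq v$. We may therefore write
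\[
G(h(x)-x)=G(u-x)+\sum_{j=u+1}^{h(x)}\big(G(j-x)-G(j-1-x)\big).
\]
The inequality $j\leq h(x)$ is equivalent to $x\geq s_j$. For $u<j\leq v$ we have $0<j-p\rho\leq\rho$, and hence $1\leq s_j\leq v+1$. After exchanging the two summations, the sum over $s_j\leq x\leq v$ telescopes to $G(j-s_j)-G(j-v-1)$. This proves \eqref{eq:simplex}.
\end{proof}

\begin{lem}\label{lem:sum}
For every integer $\eta\geq1$ and every $\delta$, the sum $\sum_{y=1}^{b-1}N_\delta(\eta-y/b)$ is given by a polynomial in $\bQ[t]$ for all integers $t\geq0$.
\end{lem}

\begin{proof}
Let $0<y<b$, and put $\theta:=y/b$ and $\rho:=\eta-\theta>0$. By \eqref{eq:coprime}, neither $q\rho$ nor $D\theta$ is an integer. Let $i:=\fl{D\theta}\in\{0,\dots,D-1\}$. Then
\[
i_1:=\fl{\ell\theta}=\Big\lfloor\frac i{\ell-1}\Big\rfloor
\qquad\text{and}\qquad
i_2:=\fl{(\ell-1)\theta}=\Big\lfloor\frac i{\ell}\Big\rfloor
\]
depend only on $i$, and $i_1-i_2\in\{0,1\}$. By \eqref{eq:family},
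\[
p\theta=\nu y-\ell\theta,\qquad q\theta=\nu y-(\ell-1)\theta .
\]
In the notation of Lemma~\ref{lem:simplex}, this gives
\[
u=p\eta-\nu y+i_1,\qquad v=q\eta-\nu y+i_2,\qquad v-u=\eta+i_2-i_1 .
\]
For $j=u+c$ we have $j-p\rho=c+i_1-\ell\theta$. Hence $q(j-p\rho)=q(c+i_1)-\nu\ell y+D\theta$, that is,
\[
s_{u+c}=q(c+i_1)-\nu\ell y+i+1 .
\]

Now fix $i$. The second sum in \eqref{eq:simplex} has a fixed number of terms, and $u$, $v$, $s_{u+c}$ are affine functions of $(t,y)$. The first sum is a polynomial in $u$ and $v$ by Faulhaber's formula, which applies because $v\geq\delta_0-1$. So there is $\Phi_i\in\bQ[t,y]$ with
\[
N_\delta(\eta-y/b)=\Phi_i(t,y)
\]
for all $t\geq0$ and all $0<y<b$ such that $\fl{Dy/b}=i$.

Since $\gcd(b,D)=1$, these $y$ are exactly the integers with $y_i<y\leq y_{i+1}$, where
\[
y_i:=\fl{ib/D}=it+\fl{i\beta/D}\quad(0\leq i<D),\qquad y_D:=b-1 .
\]
Each $y_i$ is an affine function of $t$, and $y_i\leq y_{i+1}$ for all $t\geq0$. By Faulhaber's formula again, $\sum_{y=y_i+1}^{y_{i+1}}\Phi_i(t,y)$ is a polynomial in $t$. This includes the values of $t$ for which the sum is empty. Adding over $i$ gives the lemma.
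\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poly}]
The two exponents equal to $2$ together contribute $1$ to $\sigma$. Therefore $\tau(\bfa(t))=-\sum(-1)^{\fl{\sigma'}}$, where
\[
\sigma':=\frac{x_1+\cdots+x_e}p+\frac xq+\frac yb
\]
and the sum runs over $0<x_i<p$, $0<x<q$, $0<y<b$. We have $0<\sigma'<n-1$, and $\sigma'$ is never an integer by \eqref{eq:coprime}. Let $\alpha_\eta$ be the number of points in this box with $\sigma'\leq\eta$. Then $\tau(\bfa(t))$ is a linear combination of $\alpha_1,\dots,\alpha_{n-1}$ whose coefficients do not depend on $t$.

The indicator function of $0<x_i<p$ is that of $x_i\geq1$ minus that of $x_i\geq p$. Translating $x_i$ by $p$ turns the latter condition into $x_i\geq0$ and lowers $\eta$ by one. The same applies to $x$ and $q$. Thus
\[
\alpha_\eta=\sum_{\delta\in\{0,1\}^{e+1}}(-1)^{z(\delta)}\sum_{y=1}^{b-1}N_\delta\big(\eta-z(\delta)-y/b\big),
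\]
where $z(\delta)$ is the number of zero entries of $\delta$. The inner sum vanishes if $\eta-z(\delta)\leq0$. Otherwise it is a polynomial in $t$ by Lemma~\ref{lem:sum}.
\end{proof}

\section{The gap for the next eigenvalue}\label{s:gap}

Let $M$ be as in Subsection~\ref{ss:spectrum}. Theorem~\ref{thm:gap} rests on the following bound for holomorphic functions.

\begin{prop}\label{prop:gap}
Assume that $M$ is simply connected and not round. Let $f_1,\dots,f_{n-1}$ be linearly independent holomorphic functions on $C(M)$ of positive weights $w_1,\dots,w_{n-1}$. Then $\max_iw_i\geq\frac n{n-1}$.
\end{prop}

\begin{proof}
We distinguish two cases.

\smallskip
\noindent\emph{Case 1: $df_1\wedge\cdots\wedge df_{n-1}=0$.}
After renumbering, let $f_1,\dots,f_j$ be a minimal subset with $df_1\wedge\cdots\wedge df_j=0$. Then $2\leq j\leq n-1$, and the forms
\[
\theta_i:=(-1)^i\,df_1\wedge\cdots\wedge\widehat{df_i}\wedge\cdots\wedge df_j
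\]
are nonzero. Expanding the wedge product along one factor gives
\begin{equation}\label{eq:cramer}
\sum_{i=1}^j\theta_i\otimes df_i=0 .
\end{equation}
In local holomorphic coordinates $\zeta$, define the Wronskian
\[
T:=\sum_{i=1}^j\theta_i\otimes\sum_{\alpha,\gamma}\frac{\partial^2f_i}{\partial\zeta_\alpha\partial\zeta_\gamma}\,d\zeta_\alpha\otimes d\zeta_\gamma .
\]
Up to a factor, this is the classical second fundamental form of the image of $(f_1,\dots,f_j)$. A change of coordinates alters the Hessian of $f_i$ by a term which is linear in $df_i$, with coefficients independent of $i$. These terms cancel by \eqref{eq:cramer}. So $T$ is a global holomorphic section of $(\Omega^1)^{\otimes(j+1)}$. Since its definition uses only the complex structure, it has weight $w_1+\cdots+w_j$.

We check that $T\neq0$. Near a point where $\theta_j\neq0$, we can take $\zeta_i=f_i$ for $i<j$, and then $f_j=F(\zeta_1,\dots,\zeta_{j-1})$. In these coordinates $T$ is the tensor product of $\theta_j$ with the Hessian of $F$. If $T=0$, then $F$ is affine, so $1,f_1,\dots,f_j$ are linearly dependent. This is impossible because the $f_i$ are independent and have positive weights.

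Lemma~\ref{lem:bochner} now gives $w_1+\cdots+w_j\geq j+1$. Hence $\max_i w_i\geq\frac{j+1}j\geq\frac n{n-1}$.

\smallskip
\noindent\emph{Case 2: $\theta:=df_1\wedge\cdots\wedge df_{n-1}\neq0$.}
It is enough to show that the weight $w:=\sum_i w_i$ of $\theta$ is at least $n$. We argue as in Matsushima's theorem; compare \cite[Theorem 2.14]{HS17}. Suppose that $w<n$. By Lemma~\ref{lem:bochner}, we have $w\geq n-1$.

Let $Z$ be the nonzero holomorphic vector field with $\iota_Z\Omega=\theta$. It has weight $w-n$. Since $\theta$ is closed and $\Omega$ is parallel, we have $\nabla_\alpha Z^\alpha=0$. The function $r^2$ is a K\"ahler potential of the cone metric $\bar g$. So, up to a nonzero constant factor, the function $u:=Z(r^2)$ satisfies
\[
\partial_{\bar\gamma}u=\bar g_{\alpha\bar\gamma}Z^\alpha,\qquad
\partial_{\epsilon}\partial_{\bar\gamma}u=\bar g_{\alpha\bar\gamma}\nabla_\epsilon Z^\alpha .
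\]
Thus $u$ is nonzero and harmonic, and its weight is $2+w-n\in[1,2)$. By Theorem~\ref{thm:CH}, applied to its real and imaginary parts, $u$ is pluriharmonic. Hence $Z$ is parallel.

A parallel vector field on a cone has weight $-1$, so $u$ has weight $1$. Then $m$ is an eigenvalue of $M$, and $M$ is round by Obata's theorem. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Assume first that $M$ is simply connected. Since $\frac n{n-1}<2$, Lemma~\ref{lem:count} shows that the number of eigenvalues in $(0,\Lambda_m)$ is
\[
2\sum_{0<w<\frac n{n-1}}\dim_{\bC}R_w .
\]
By Proposition~\ref{prop:gap}, this is at most $2(n-2)=m-3$. Hence $\lambda_{m-2}\geq\Lambda_m$.

In general, the universal cover $\widetilde M$ is a closed Sasaki-Einstein manifold, and $\lambda_k(M)\geq\lambda_k(\widetilde M)$ for all $k$. So we are done unless $M=S^m/\Gamma$ with $\Gamma\neq1$. In that case $\Gamma$ acts freely and therefore fixes no nonzero linear function. Hence $\lambda_1(M)\geq2(m+1)>\Lambda_m$.

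Finally, let $\Sigma\in bP_{m+1}$ and apply Proposition~\ref{prop:exponents} with $\nu=1$ and small $\varepsilon$. By Theorem~\ref{thm:LST} and Lemma~\ref{lem:weights}, we get a non-round Sasaki-Einstein metric on $\Sigma$ for which $n-1$ coordinates have weight at most
\[
w=\frac n{(1-\varepsilon)(n-1-\varepsilon)} .
\]
Thus $\Lambda_m\leq\lambda_{m-2}\leq\lambda_{m-1}\leq w(w+m-1)$, and the last term tends to $\Lambda_m$ as $\varepsilon\to0$.
\end{proof}

\begin{rem}
The bound is attained on $L(2,2,p,\dots,p)$ for every $p\geq2$. Indeed, here $\amax I(\bfa)=n-1$, and the last $n-1$ coordinates have weight exactly $\frac n{n-1}$.
\end{rem}

We end this section with the question left open by Corollary~\ref{cor:aubry}.

\begin{ques}
Is there $\varepsilon(m)>0$ such that every closed Einstein $m$-manifold with $\Ric=(m-1)g$ and $\lambda_{m-2}\leq m+\varepsilon(m)$ is the round sphere?
\end{ques}

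\section{Lower Ricci curvature bounds}\label{s:ricci}

Aubry \cite{Aub05} constructed metrics on $S^m$ with $\lambda_{m-1}\to m$ which collapse to a hemisphere of dimension $m-1$. To change the topology, we close up the collapsing circle a second time near the pole of the hemisphere. Our model is the Riemannian Schwarzschild-de Sitter metric with small mass. Changing the topology along a collapsing circle by a Schwarzschild metric is an idea that appears in Anderson's work \cite{And92}.

\begin{proof}[Proof of Theorem~\ref{thm:ricci}]
Let $d:=m-2\geq2$. We consider metrics
\[
g=\frac{dr^2}{V(r)}+V(r)\,d\vartheta^2+r^2g_{S^d},\qquad
V(r)=1-r^2-\frac{\varphi(r)}{r^{d-1}} .
\]
By the formulas for warped products \cite[Section 9.J]{Bes87}, the Ricci tensor is diagonal. Its eigenvalue on the $(r,\vartheta)$-plane is
\[
-\frac{V''}2-\frac d2\cdot\frac{V'}r=m-1+\frac1{2r}\Big(\frac{\varphi'}{r^{d-2}}\Big)',
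\]
and its eigenvalue along $S^d$ is
\[
(d-1)\frac{1-V}{r^2}-\frac{V'}r=m-1+\frac{\varphi'}{r^d}.
\]
So $\Ric\geq(m-1)g$ whenever $\varphi'/r^{d-2}$ is nonnegative and nondecreasing.

\smallskip
\noindent\emph{Step 1: the choice of $\varphi$.}
Let $Q(r):=r^{d-1}-r^{d+1}$ and $r_*:=\sqrt{(d-1)/(d+1)}$, so that $Q'>0$ on $(0,r_*)$ and $Q'<0$ on $(r_*,1]$. Fix $c\in(r_*,1)$. Choose a smooth nondecreasing function $\chi$ which vanishes for $r\leq c$ and is positive for $r>c$. For $0<\mu<Q(c)$ and $t\geq0$, put
\[
\varphi:=\mu+t\psi,\qquad \psi(r):=\int_0^rs^{d-2}\chi(s)\,ds .
\]
Then the Ricci bound holds. The function $V=r^{1-d}(Q-\mu-t\psi)$ has exactly two zeros $r_0<r_1$ in $(0,1)$. Both are simple, and $V>0$ between them. The zero $r_0\in(0,r_*)$ does not depend on $t$ and tends to $0$ as $\mu\to0$. The zero $r_1\in(c,1)$ depends continuously on $t$. We have
\[
V'(r_0)=\frac{d-1}{r_0}-(d+1)r_0,\qquad
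-V'(r_1)=(d+1)r_1-\frac{d-1}{r_1}+\frac{t\chi(r_1)}{r_1}.
\]

\smallskip
\noindent\emph{Step 2: smoothness.}
Take $\mu$ so small that $V'(r_0)>2$. For $t=0$ we have $-V'(r_1)\leq2$. As $t\to\infty$, the identity $t\psi(r_1)=Q(r_1)-\mu$ shows that $r_1\to c$ and $t\psi(r_1)\to Q(c)-\mu>0$. Since $\psi(r_1)\leq(r_1-c)\chi(r_1)$, it follows that $t\chi(r_1)\to\infty$, and so $-V'(r_1)\to\infty$. Hence there is $t$ with $-V'(r_1)=V'(r_0)$.

We fix this $t$ and give $\vartheta$ the period $4\pi/V'(r_0)$. Then $V^{-1}dr^2+Vd\vartheta^2$ closes up smoothly at both ends of $[r_0,r_1]$. It defines a metric on $S^2$ for which $r$ is a smooth positive function. So $g$ is a smooth metric on $S^2\times S^d$.

\smallskip
\noindent\emph{Step 3: the eigenvalues.}
Consider the functions $r\cdot x$, where $x$ is the restriction to $S^d$ of a linear function on $\bR^{d+1}$. They have mean zero and form a space of dimension $d+1=m-1$. The volume form is $r^d\,dr\,d\vartheta\,d\mathrm{vol}_{S^d}$. Moreover
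\[
|\nabla(rx)|^2=Vx^2+|\nabla x|_{S^d}^2,\qquad \int_{S^d}|\nabla x|^2=d\int_{S^d}x^2 .
\]
By the min-max principle and the inequality $V\leq1-r^2$, we obtain
\[
\lambda_{m-1}\leq\frac{\int_{r_0}^{r_1}(V+d)\,r^d\,dr}{\int_{r_0}^{r_1}r^{d+2}\,dr}
\leq(d+1)\frac{\int_{r_0}^{r_1}r^d\,dr}{\int_{r_0}^{r_1}r^{d+2}\,dr}-1 .
\]
By choosing first $c$ close to $1$ and then $\mu$ small, we make $(r_0,r_1)$ arbitrarily close to $(0,1)$. The right hand side then tends to $(d+3)-1=m$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:aubry} and~\ref{cor:diam}]
Aubry's theorem gives $k(m)\leq m$, and Theorem~\ref{thm:ricci} gives $k(m)>m-1$.

Let $m\geq5$ be odd. By Theorem~\ref{thm:gap}, a Sasaki-Einstein manifold with $\lambda_{m-2}<\Lambda_m$ is the round sphere. By Theorem~\ref{thm:main}, the eigenvalue $\lambda_{m-3}$ can be arbitrarily close to $m$ on Sasaki-Einstein manifolds which are not homotopy spheres, and also on every exotic sphere in $bP_{m+1}$. This proves Corollary~\ref{cor:aubry}.

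Croke's theorem \cite{Cro82} states that for every $d_0<\pi$ there is $C(m,d_0)>1$ such that $\lambda_1\geq C(m,d_0)\,m$ whenever $\Ric\geq(m-1)g$ and the diameter is at most $d_0$. Together with Theorem~\ref{thm:main}, this gives Corollary~\ref{cor:diam}.
\end{proof}

\end{document}
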